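\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[DIV=12]{typearea}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Quantum coding transitions in random circuits with a noisy boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One qudit of information is stored in a chain of qudits of prime dimension $d$. The chain evolves by random nearest-neighbor gates, and its first site is erased with probability $p$ at each step. Lovas, Agrawal, and Vijay predicted a phase transition in the survival of this information. We prove that the transition occurs, at some $0<p_c<1$, for the random Clifford circuits of their simulations. We also prove that the coding phase exists for Haar gates. For gates uniform in $GL_2(\F_d)$, which for qubits is the group generated by CNOT gates, we solve the problem exactly. There $p_c=1-d^{-1/2}$, the surviving information is an explicit rational function of $p\le p_c$, and at $p_c$ it decays as $T^{-1/3}$ up to logarithms.
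\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

A random quantum circuit spreads locally stored information over many sites. This can hide the information from noise acting at a single site. The following model of this competition comes from \cite{LAV}. Throughout, $d$ is a fixed prime and $\F=\F_d$.

\begin{definition}[Circuit with a noisy boundary]
Let $A$ be a chain of qudits $\mathbb C^d$ at sites $1,\dots,L$. Initially, site $x_0$ is maximally entangled with a reference qudit $R$, and the other sites are in a pure product state. A time step has three parts:
\begin{itemize}
\item an \emph{odd layer} of independent random gates on $(1,2),(3,4),\dots$;
\item an \emph{even layer} of independent random gates on $(2,3),(4,5),\dots$;
\item independently, with probability $p$, an \emph{erasure}, which replaces site $1$ by a maximally mixed qudit.
\end{itemize}
In the \emph{depolarizing} variant, the third part is the channel $\rho\mapsto(1-p)\rho+p\mathbf 1/d$ on site $1$.
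\end{definition}

We use three gate ensembles. \emph{Haar gates} are uniform in $U(d^2)$, and \emph{Clifford gates} are uniform in the two-qudit Clifford group. For these two, all sites other than $x_0$ start in $|0\rangle$. \emph{Linear gates} are the maps $|v\rangle\mapsto|gv\rangle$, $v\in\F^2$, with $g$ uniform in $GL_2(\F)$. For these, $x_0=1$, the other odd sites start in $|0\rangle$, and the even sites start in $|+\rangle=d^{-1/2}\sum_a|a\rangle$.

Does the chain stay correlated with $R$ forever? Lovas, Agrawal, and Vijay \cite{LAV} predicted a \emph{quantum coding transition}: information survives weak noise and is lost completely under strong noise. Their evidence was an annealed R\'enyi-$2$ calculation for Haar gates, together with simulations of Clifford circuits. A replica argument led them to compare the true transition with the depinning of a directed polymer \cite{Kar}.

Related effects of noise in random circuits are studied in \cite{LVF,LSH,WKMA,BKRB,SLR}. Rigorous error-correction bounds for brickwork Clifford encoders appear in \cite{KH}. We know of no earlier proof of the coding transition for the von Neumann information, and of no gate ensemble for which its critical point or exponents had been derived.

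\begin{remark}[Quenched and annealed averages]
The annealed calculation averages purities before taking logarithms, which can change both the critical point and the exponents. All our statements concern the average of the von Neumann information itself, at fixed $d$.
\end{remark}

\subsection{Results}

\begin{definition}[Surviving information]
Given the gates and the erasure times, let
\[
I_T=S(R)+S(A)-S(RA)\in[0,2]
\]
be the mutual information after $T$ steps, with entropies in base $d$. Put $\bar I_T(p)=\E I_T$ and $\bar I_\infty(p)=\lim_T\bar I_T(p)$.
\end{definition}

The limit exists by data processing. Gates outside the past light cone of the noise do not affect $I_T$, so $I_T$ does not depend on $L$ once $L$ is large compared to $T$ and $x_0$. We always take $L$ even and as large as needed.

\begin{theorem}[Existence of the transition]\label{thm:A}
Fix $x_0\ge1$ and let $p_*=1-\frac1{d^2(d^2+1)}$.
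\begin{enumerate}[\upshape(i)]
\item For Haar or Clifford gates and either kind of noise, $\bar I_\infty(p)\to2$ as $p\to0$.
\item For Clifford gates and either kind of noise, $\bar I_\infty(p)=0$ for $p\ge p_*$.
\item For Clifford gates with erasures, there is $p_c\in(0,p_*]$ such that $\bar I_\infty(p)>0$ for $p<p_c$ and $\bar I_\infty(p)=0$ for $p>p_c$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Exact solution]\label{thm:B}
Consider linear gates with erasures. Let $p_c=1-d^{-1/2}$ and $u=1-p$.
\begin{enumerate}[\upshape(i)]
\item For $p\ge p_c$ we have $\bar I_\infty(p)=0$. For $p\le p_c$,
\begin{equation}\label{eq:order}
\bar I_\infty(p)=\frac{du^2-1}{(d-1)u}\left(1+\frac d{(d+1)u-1}\right).
\end{equation}
\item There are $c,C>0$, depending only on $d$, such that for all $p\le p_c$ and $T\ge2$,
\[
c\max\bigl(p_c-p,\ T^{-1/3}(\log T)^{-2/3}\bigr)\le\bar I_T(p)\le C\max\bigl(p_c-p,\ T^{-1/3}(\log T)^{1/3}\bigr).
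\]
\end{enumerate}
\end{theorem}

For qubits, $p_*=19/20$, and linear gates have $p_c=1-1/\sqrt2$. In Theorem \ref{thm:B} the information vanishes linearly at $p_c$ and decays there with exponent $1/3$. The annealed calculation for Haar gates in \cite{LAV} instead reports $(p_c-p)^{1/2}$ and $T^{-1/4}$.

We do not prove complete loss for Haar gates, and we do not determine the Clifford exponents. We also do not treat the later, finite-size transition of \cite{LAV}, in which the right end of the chain takes part.

\subsection{Strategy of proof}

In Section \ref{sec:model} we express $I_T$ through an intersection of random subspaces over $\F$. Nahum, Ruhman, Vijay, and Haah \cite{NRVH} viewed endpoints of stabilizers as particles and compared them with an exclusion process. For linear gates we show that the endpoints follow exactly a colored stochastic six-vertex dynamics. The reason is the action of the Hecke algebra on flags \cite{Iwa}; see \cite{DR,Buf} for its probabilistic form. Erasures inject particles, and the stored information becomes a second-class particle. Such particles were studied on the half-line, with other initial data, in \cite{Buf,Che}.

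In Section \ref{sec:current} we run the dynamics backwards, as in the color-position symmetry of \cite{BB}. Survival becomes an event for a queue of the kind introduced by Martin \cite{Mar}, and balancing the flow through the queue gives \eqref{eq:order}. Our current estimates use a half-line version of the exponential identity in \cite{EJS}.

Section \ref{sec:main} contains the comparison arguments. At weak noise we expand the state of the environment. At strong noise we embed the Clifford circuit in the full line. Pauli strings that stay to the right of some point forever commute with those that stay to the left, so each family has at most half the full dimension. Such a family meets a scrambled product stabilizer in zero density, and this forces complete loss. For the critical window we combine color-forgetting with a monotone coupling at the boundary, two devices also combined in \cite{Tik}, and use the label argument of \cite{BS}.

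Constants $c,C>0$ depend only on $d$ and $x_0$ and may change from line to line.

\section{From circuits to particle systems}\label{sec:model}

\subsection{From circuits to subspaces}

Pauli strings modulo phases form the space $V=\bigoplus_xV_x$, where $V_x=\F^2$, with its symplectic form $\omega$. A Clifford gate acts by a uniform element of $Sp_4(\F)$, so it sends each nonzero vector of $\F^4$ to a uniform nonzero vector. Linear gates also act on $V$.

Let $U_j$ be the action of the first $j$ layers and $\mathcal E$ the set of erasure times. Define
\[
\Lambda_T=\sum_{t\in\mathcal E,\ t\le T}U_{2t}^{-1}V_1,\qquad
K_T=\Lambda_T^\perp=\{v:(U_{2t}v)_1=0\text{ for all }t\in\mathcal E,\ t\le T\}.
\]
Let $\mathcal S$ be the stabilizer subspace of the initial state of the sites other than $x_0$. Then $\mathcal S^\perp=\mathcal S\oplus V_{x_0}$. We write $\pr$ for coordinate projections.

\begin{lemma}\label{lem:rank}
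For Clifford or linear gates with erasures,
\[
I_T=\dim\pr_{x_0}(K_T\cap\mathcal S^\perp)=2-\dim\bigl(V_{x_0}\cap(\Lambda_T+\mathcal S)\bigr).
\]
In particular, $\bar I_T(p)$ is nonincreasing in $p$.
\end{lemma}

\begin{proof}
A stabilizer state is proportional to the sum of its stabilizers. The entropy of a region is its size minus the dimension of the stabilizers supported in it. The initial stabilizers of $RA$ are indexed by $v\in\mathcal S^\perp$, and the one indexed by $v$ is trivial on $R$ exactly when $v_{x_0}=0$. An erasure deletes the stabilizers that are nontrivial at site $1$, so those left at time $T$ are indexed by $K_T\cap\mathcal S^\perp$. Only the identity is supported on $R$ alone. This gives the first formula. The annihilator of that projection in $V_{x_0}$ is $V_{x_0}\cap(\Lambda_T+\mathcal S)$, which gives the second.
\end{proof}

\subsection{Domain wall interpretation}

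Let $U$ consist of $h\ge1$ layers of Clifford gates on $[1,n]$, with $n$ even, starting with an odd layer. Let $Z$ be the space of $Z$-type strings.

Define random sets $B_1,\dots,B_h\subset[1,n]$ as follows. The set $B_1$ contains each pair $\{2i-1,2i\}$ independently with probability $1/(d^2+1)$. In later layers, a gate changes the set only if exactly one of its sites belongs to it. Then both sites are included with probability $1/(d^2+1)$, and both are excluded otherwise. The \emph{walls} of $B$ are the bonds inside $[1,n]$ with exactly one endpoint in $B$. Denote their set by $\partial B$, and put $\gamma=2d/(d^2+1)<1$.

The next lemma uses the wall decomposition of \cite{DHB}.

\begin{lemma}\label{lem:walls}
For every string $v$ and every set $B$,
\begin{equation}\label{eq:walls}
\P(U^{-1}v\in Z)=\P(\supp v\subset B_h),\qquad
\P(B_h=B)\le d^{-|B|}\gamma^{(h-1)|\partial B|}.
\end{equation}
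If $U^{-1}v$ is required to be of $Z$-type only on some of the pairs, the identity holds with all other pairs included in $B_1$.
\end{lemma}

\begin{proof}
A uniform nonzero vector of $\F^4$ lies in a given plane with probability $1/(d^2+1)$. Apply this to the $Z$-type plane in the first layer, and to the planes $V_x$ in later layers. The identity and its variant follow by induction on $h$.

In each layer after the first, every wall moves one bond to the left or right. Walls vanish in pairs when they meet, and singly at the ends of the interval. A move that changes $|B|$ by $\pm1$ has probability $(\gamma/2)d^{\mp1}$. Hence a trajectory ending in $B$ has probability
\[
d^{-|B|}\Bigl(\frac{d^2}{d^2+1}\Bigr)^{n/2}(\gamma/2)^{\#\text{moves}}.
\]
Delete the $|\partial B|$ wall paths that survive to the end. The remaining paths describe a unique trajectory ending in $\varnothing$, and such trajectories have total probability at most $1$. Each deleted path has a given endpoint, at most $2^{h-1}$ possible shapes, and weight $(\gamma/2)^{h-1}$. Summing proves the bound.
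\end{proof}

\subsection{Six-vertex interpretation}\label{sec:sixv}

A linear gate acts on $X$-type strings by $g$ and on $Z$-type strings by its inverse transpose, which is also uniform. So Lemma \ref{lem:rank} splits into two copies of one problem in $W=\F^L$.

When discussing linear gates, we let $U_j$ act on $W$ and write
\[
\Lambda_T=\langle U_{2t}^{-1}e_1:t\in\mathcal E,\ t\le T\rangle,\qquad
M^\ev=\langle e_2,e_4,\dots\rangle,\qquad M^\od=\langle e_3,e_5,\dots\rangle.
\]
Then
\begin{equation}\label{eq:split}
\bar I_T=\theta_T(M^\ev)+\theta_T(M^\od),\qquad \theta_T(M):=\P(e_1\notin\Lambda_T+M).
\end{equation}
Put $q=1/d$ and $W_x=\langle e_1,\dots,e_x\rangle$.

\begin{definition}[Particles and colors]
A subspace $M$ has a \emph{particle} at $x$ if $M\cap W_x\ne M\cap W_{x-1}$. For nested subspaces $M^1\subset\dots\subset M^k$, the \emph{color} of $x$ is the least $i$ such that $M^i$ has a particle at $x$, or $\infty$ if there is none.
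\end{definition}

\begin{lemma}\label{lem:rule}
A uniform gate on $(x,x+1)$ permutes the colors of these two sites and fixes all others. If the two colors differ, it puts the smaller one on the right with probability $d/(d+1)$, whatever the subspaces are. Adding $e_1$ to a subspace fills site $1$ and changes no other site.
\end{lemma}

\begin{proof}
The gate preserves $W_y$ for $y\ne x$. The image of $M\cap W_{x+1}$ in the plane $W_{x+1}/W_{x-1}$ has dimension equal to the number of particles at the two sites. If this image is a line, the particle is at $x$ exactly when the line is $\langle e_x\rangle$. All such lines coming from nested subspaces coincide, and the gate sends this line to a uniform one among $d+1$. The last claim holds because $e_1\in W_y$ for all $y\ge1$.
\end{proof}

This is the colored stochastic six-vertex rule with crossing probabilities $d/(d+1)$ and $1/(d+1)$. It gives two Markov chains.

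The \emph{forward chain} is the particle configuration of $U_{2t}(M+\Lambda_t)$. In each step it undergoes an odd layer, an even layer, and, with probability $p$, an injection at site $1$ if that site is empty. With $N_T=\dim\Lambda_T$, its number of injections is
\begin{equation}\label{eq:current}
N_T(M)=\dim(M+\Lambda_T)-\dim M=N_T-\dim(M\cap\Lambda_T).
\end{equation}

Next, $\Lambda_T$ is built from $\{0\}$ by going through the steps $T,T-1,\dots,1$ and applying inverse gates. Its configuration $\eta_T$ therefore has the time-$T$ law of the \emph{backward chain}. This chain starts empty and performs the three operations in reverse order. Both chains preserve the sitewise order when run with common coins. By finite propagation speed, we may run them on the whole half-line.

For $M$ independent of the circuit, let $\xi$ be its configuration, and set
\[
Q_x=\dim\bigl(\pr_{>x}\Lambda_T\cap\pr_{>x}M\bigr).
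\]
Thus $Q_L=0$ and $Q_0=\dim(\Lambda_T\cap M)$.

\begin{lemma}[Queue]\label{lem:queue}
Given $\eta_T$ and $M$, the sequence $Q_L,\dots,Q_0$ is a Markov chain with the following steps.
\begin{itemize}
\item If $\eta_T(x)+\xi(x)=2$, then $Q_{x-1}=Q_x+1$.
\item If $\eta_T(x)+\xi(x)=1$, then $Q_{x-1}=Q_x$.
\item If $\eta_T(x)+\xi(x)=0$, then with probability $q^{Q_x}$ the queue \emph{stalls}, meaning that $Q_{x-1}=Q_x$. Otherwise $Q_{x-1}=Q_x-1$.
\end{itemize}
Moreover, $e_1\notin\Lambda_T+M$ exactly when the queue stalls at site $1$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the group preserving all $W_x$. We first check that the law of $\Lambda_T$ is $\mathcal B$-invariant. Adding $e_1$ preserves this property. A uniform gate on $(x,x+1)$ times a uniform element of $\mathcal B$ is uniform in the stabilizer of $(W_y)_{y\ne x}$. This group contains $\mathcal B$, so gates preserve the property too.

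We may thus replace $\Lambda_T$ by $b\Lambda_T$, where $(bv)_x=v_x+\sum_{y>x}b_{xy}v_y$ and the $b_{xy}$ are independent and uniform. This leaves $\eta_T$ unchanged. Reveal the rows of $b$ in decreasing order.

If a subspace has a particle at $x$, its projection to sites $\ge x$ is the full preimage of its projection to sites $>x$. Otherwise it is the graph of a linear functional on the latter projection. This proves the first two cases. In the third, row $x$ makes the difference of the two functionals uniform on the common $Q_x$-dimensional space. The difference vanishes with probability $q^{Q_x}$, and otherwise the dimension drops by one. Finally, $e_1\in\Lambda_T+M$ exactly when one of the two spaces has a particle at $1$, or this difference is nonzero at $x=1$.
\end{proof}

We realize the stalls by comparing $q^{Q_x}$ with independent uniform variables on $[0,1]$. The queue is then increasing in its starting value and in the driving configuration. The event of a stall at a given site is decreasing in both.

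\section{Currents on the half-line}\label{sec:current}

In this section the gates are linear.

\subsection{Product initial data}

For $s\ge0$, define
\[
z=d^{-1/2}e^{-s},\qquad \alpha=\frac z{1+z},\qquad \beta=\frac{dz}{1+dz},\qquad p_s=1-\frac{1+z}{1+dz}.
\]
As $s$ increases, $p_s$ decreases from $p_c=1-d^{-1/2}$ to $0$. Put
\[
J(s)=\frac{\mathrm d}{\mathrm ds}\log(1-p_s)=\frac{d-1}{d+1+2\sqrt d\cosh s}.
\]
The function $J$ is decreasing. For $s\le1$, both $p_c-p_s$ and $-J'(s)$ are of order $s$.

Let $\mu_s$ be the product measure with density $\alpha$ on odd sites and $\beta$ on even sites. Let $\tilde\mu_s$ be the measure with these densities exchanged. Let $M_s$ be an independent random coordinate subspace whose configuration has law $\tilde\mu_s$.

\begin{lemma}\label{lem:tilt}
Let $p=p_s$. Then $\tilde\mu_s$ is stationary for the forward chain, and $\mu_s$ for the backward chain. For all $s'\ge0$,
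\begin{equation}\label{eq:tilt}
\E\,e^{(s-s')N_T(M_{s'})}=\exp\Bigl(T\int_{s'}^sJ\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $z'$ correspond to $s'$. By Lemma \ref{lem:rule}, a gate turns two independent sites with occupation odds $(dz',z')$ into independent sites with odds $(z',dz')$. So the two layers restore $\tilde\mu_{s'}$ everywhere except at site $1$, which is left with odds $z'$.

Weight each injection by $z'/z=e^{s-s'}$, and note that $p=z(du-1)$. After the injection step, an empty and an occupied first site have weights
\[
\frac u{1+z'}\qquad\text{and}\qquad\frac{z'+pz'/z}{1+z'}=\frac{u\,dz'}{1+z'}.
\]
Hence a weighted step multiplies $\tilde\mu_{s'}$ by $(1-p_s)/(1-p_{s'})$, which proves \eqref{eq:tilt}. For $s'=s$, the odd layer maps $\tilde\mu_s$ to $\mu_s$, and the even layer with the injection maps it back. This gives both stationarity claims.
\end{proof}

In particular, $\eta_T$ is stochastically dominated by $\mu_s$ when $p=p_s$.

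\subsection{Empty initial data}

\begin{lemma}\label{lem:tail}
Let $p=p_s$ with $s>0$.
\begin{enumerate}[\upshape(a)]
\item For $M=M_{s'}$, we have $\P(Q_0\ge n)\le Ce^{-(s+s')n}$.
\item For $M=M^\ev$, even $x$, and $s\le1$, we have $\P(Q_x\ge n)\le Ce^{-2sn}$. The same holds for $M=M^\od$ and $x=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By monotonicity, we may drive the queue by $\mu_s$ and start it from a stationary law $\varpi$. In (a), the product of the two occupation odds is $e^{-s-s'}$ at every site. In (b), we pass two sites at a time. The queue then goes up from $n$ with probability $\beta(\alpha+(1-\alpha)q^{n+1})$, and down with probability $(1-\alpha)(1-\beta)(1-q^n)$. Detailed balance gives, respectively,
\[
\frac{\varpi(n+1)}{\varpi(n)}=\frac{e^{-s-s'}}{1-q^{n+1}}
\qquad\text{and}\qquad
\frac{\varpi(n+1)}{\varpi(n)}=e^{-2s}\,\frac{1+q^{n+1}/z}{1-q^{n+1}}.
\]
In both cases $\varpi$ is within a constant factor of a geometric law.

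The first layer makes the law of $\Lambda_T$ invariant under exchanging $e_{2i-1}$ with $e_{2i}$ for all $i$. This exchange maps $M^\od$ into $M^\ev$, which proves the last claim.
\end{proof}

We will use that a tail bound $\P(Q\ge n)\le Ce^{-2\delta n}$ implies $\E e^{\delta Q}\le1+C$.

\begin{corollary}\label{cor:current}
Let $p=p_s$ and $\delta>0$. Then $\E e^{-\delta N_T}\le e^{-\delta J(s+\delta)T}$. If $s\ge2\delta$, then also $\E e^{\delta N_T/2}\le Ce^{\delta J(s-\delta)T/2}$.
\end{corollary}

\begin{proof}
By \eqref{eq:current}, $N_T=N_T(M_{s'})+Q_0$. For the first bound, use \eqref{eq:tilt} with $s'=s+\delta$. For the second, take $s'=s-\delta$ and apply Cauchy--Schwarz and Lemma \ref{lem:tail}(a).
\end{proof}

The next lemma is an analogue of Liggett's convergence theorem for the half-line exclusion process \cite{Lig}.

\begin{lemma}\label{lem:conv}
For $p=p_s$ with $s>0$, the law of $\eta_T$ converges to $\mu_s$.
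\end{lemma}

\begin{proof}
The backward chain is monotone and starts empty, so its law increases to a stationary measure $\mu\le\mu_s$. We have $\E N_{T+1}-\E N_T=p\,\P(\eta_T(1)=0)$. By stationarity and Lemma \ref{lem:tail}(a),
\[
\E N_T=\E N_T(M_s)+\E Q_0=Tp(1-\alpha)+O_s(1).
\]
So $\mu$ and $\mu_s$ have the same density at site $1$.

Run two ordered copies from $\mu$ and $\mu_s$. Almost surely they agree at site $1$ after every step. An initial discrepancy would reach site $1$ with positive probability: it suffices that no erasure occurs and that each gate it meets places a discrepancy on the left. Hence there are no discrepancies, and $\mu=\mu_s$.
\end{proof}

\subsection{Explicit solution}

\begin{theorem}\label{thm:formula}
For $0<p<p_c$,
\[
\theta_\infty(M^\ev)=\frac{du^2-1}{(d-1)u},\qquad
\theta_\infty(M^\od)=\frac{d}{(d+1)u-1}\,\theta_\infty(M^\ev).
\]
\end{theorem}

\begin{proof}
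Write $p=p_s$, so that $\alpha+\beta<1$. For either subspace, the queue driven by $\mu_s$ and observed at even sites is an aperiodic birth-and-death chain. Its drift tends to $\alpha+\beta-1<0$ at infinity, so it is positive recurrent.

The queue driven by $\eta_T$ is dominated by this stationary queue. It also dominates the queue driven by $\eta_T$ and started from $0$ at a fixed even site $\ell$. Let $T\to\infty$ using Lemma \ref{lem:conv}, and then let $\ell\to\infty$. We find that $\theta_\infty$ is the probability of a stall at site $1$ when $Q_2$ is stationary and the queue is driven by $\mu_s$.

For $M^\ev$, an even site raises the queue with probability $\beta$. An odd site attempts to lower it with probability $1-\alpha$. In stationarity the increments have mean zero, so the stall probability is $1-\alpha-\beta$.

For $M^\od$, the same balance gives $(1-\beta)\E q^{Q_2}=1-\alpha-\beta$. By stationarity, $Q_1$ plus an independent Bernoulli$(\alpha)$ variable has the law of $Q_2$. Therefore
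\[
\theta_\infty(M^\od)=(1-\alpha)\E q^{Q_1}=\frac{(1-\alpha)(1-\alpha-\beta)}{(1-\beta)(1-\alpha+q\alpha)}.
\]
To finish, substitute
\[
1-\alpha=\frac{du-1}{(d-1)u},\qquad 1-\beta=u(1-\alpha),\qquad 1-\alpha+q\alpha=\frac{(d+1)u-1}{du}.\qedhere
\]
\end{proof}

\section{Couplings and phases}\label{sec:main}

\subsection{Weak noise}

Let $G_t$ denote the two layers of step $t$, viewed as a unitary or as a map on $V$.

\begin{lemma}\label{lem:kick}
Take Clifford gates and fix $c_1,\dots,c_m\in V_1$. Put $c_0=0$, $v_m=c_m$, and $v_{t-1}=G_t^{-1}v_t+c_{t-1}$. The probability that $v_1,\dots,v_m$ are all nonzero and $v_0$ is of $Z$-type away from $x_0$ is at most $Ce^{-cm}$.
\end{lemma}

\begin{proof}
We may assume that $m$ is large. Follow the right endpoint of the string while the string is nonzero. Adding $c_t$ either kills the string or leaves this endpoint unchanged.

In each layer, record the left site of the gate containing the endpoint, or $0$ if the endpoint is the idle site $1$. Given the past, this number goes up by one with probability at least $d^2/(d^2+1)\ge4/5$, and otherwise goes down by one. Let $h=\lfloor m/10\rfloor$. By Hoeffding's inequality, outside an event of probability $e^{-cm}$, a string still alive after $2m-h$ layers has its endpoint at some $r\ge m/2$.

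The remaining additions affect only sites $\le h+1$ of $v_0$. Let $\mathcal W$ be the smallest union of pairs $\{2i-1,2i\}$ containing $[r-h,r+h]$. It avoids those sites and $x_0$. By Lemma \ref{lem:walls}, the conditional probability that $v_0$ is of $Z$-type on $\mathcal W$ is at most $\P(r\in B_h)$. This last event depends only on the evolution inside $\mathcal W$. Applying \eqref{eq:walls} on $\mathcal W$ gives
\[
\P(r\in B_h)\le d^{-|\mathcal W|}+2\bigl((1+\gamma^{h-1})^{|\mathcal W|}-1\bigr)\le Ce^{-cm}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:weak}
For Haar or Clifford gates with depolarizing noise, $\inf_T\bar I_T(p)\to2$ as $p\to0$.
\end{proposition}

\begin{proof}
The noise has Kraus operators $\sqrt{w_a}P_a$, where the $P_a$, $a\in V_1$, are Pauli operators and $w_a=p/d^2$ for $a\ne0$. Purify it by an environment $E$ with basis $\mathbf a=(a_1,\dots,a_T)$, and put $w_{\mathbf a}=\prod_tw_{a_t}$. Let $\psi_i$ be the state with $|i\rangle$ at $x_0$ and $|0\rangle$ elsewhere. Then
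\[
\langle i,\mathbf a|\rho_{RE}|j,\mathbf b\rangle
=\frac1d\sqrt{w_{\mathbf a}w_{\mathbf b}}\,\langle\psi_j|\mathcal A_1\cdots\mathcal A_T(\mathbf 1)|\psi_i\rangle,
\qquad \mathcal A_t(O)=G_t^\dagger P_{b_t}^\dagger OP_{a_t}G_t.
\]
Let $\Pi(O)=d^{-L}\operatorname{tr}(O)\mathbf 1$ and $\Pi'=\mathrm{id}-\Pi$. Inserting $\Pi+\Pi'$ from left to right yields
\[
\mathcal A_1\cdots\mathcal A_T(\mathbf 1)=\sum_{m=0}^T(\Pi'\mathcal A_1)\cdots(\Pi'\mathcal A_m)\,\Pi\,\mathcal A_{m+1}\cdots\mathcal A_T(\mathbf 1).
\]
The scalars $\Pi\mathcal A_{m+1}\cdots\mathcal A_T(\mathbf 1)$, with their weights, are the entries of a density matrix $\sigma_m$. It is the state of the environment of steps $m+1,\dots,T$ for a maximally mixed input. Hence
\[
\rho_{RE}=\frac{\mathbf 1}d\otimes\sigma_0+\sum_{m\ge1}Y_m\otimes\sigma_m .
\]
The entries of $Y_m$ are indexed by histories of length $m$ and equal
\[
\tfrac1d\sqrt{w_{\mathbf a}w_{\mathbf b}}\;y,\qquad y=\langle\psi_j|(\Pi'\mathcal A_1)\cdots(\Pi'\mathcal A_m)(\mathbf 1)|\psi_i\rangle.
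\]

We have $y=0$ when $a_m=b_m$. For Clifford gates, $|y|$ is at most the indicator of the event in Lemma \ref{lem:kick} with $c_t=a_t-b_t$. So $\E|y|^2\le Ce^{-cm}$. The quantity $|y|^2$ has degree $(2,2)$ in each gate and its conjugate. The Clifford group in prime dimension is a unitary $2$-design \cite{GAE}, meaning that such averages equal their Haar values. So the bound holds for Haar gates too.

The trace norm is at most the sum of the moduli of the entries, and $\sum_a\sqrt{w_a}\le1+d\sqrt p$. For small $p$ we obtain, uniformly in $T$,
\[
\E\Bigl\|\rho_{RE}-\frac{\mathbf 1}d\otimes\sigma_0\Bigr\|_1\le C\sqrt p\sum_{m\ge1}(1+d\sqrt p)^{2m}e^{-cm}\le C\sqrt p.
\]
The conditional entropy $S(RE)-S(E)$ has a modulus of continuity in trace norm that depends only on $\dim R$ \cite{AF}. Its mean therefore tends to $1$, uniformly in $T$. Since the state of $RAE$ is pure, $I_T=1+S(RE)-S(E)$.
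\end{proof}

\subsection{Strong noise and the full-line embedding}

Consider the noiseless Clifford circuit on all of $\mathbb Z$, acting on finitely supported strings. Define
\[
K_j^+(a)=\{v:\supp U_iv\subset[a,\infty)\text{ for }0\le i\le j\},
\]
and define $K_j^-(a)$ in the same way with $(-\infty,a]$. For $y\ge a$, let
\[
\pi_a(y)=\lim_{j\to\infty}\dim\pr_y\{v\in K_j^+(a):\supp v\subset[y,\infty)\}\in\{0,1,2\}.
\]
As $a\to-\infty$, this increases to a limit $\pi(y)$. The sequence $\pi$ is a function of the independent gates that commutes with shifts by two, so it is stationary and ergodic under these shifts. Write $\pi(B)=\sum_{y\in B}\pi(y)$.

\begin{lemma}\label{lem:half}
The mean density $\frac12\E(\pi(1)+\pi(2))$ is at most $1$.
\end{lemma}

\begin{proof}
For even $n$, let
\[
E^+=\bigcap_j\pr_{[1,n]}K_j^+(1),\qquad E^-=\bigcap_j\pr_{[1,n]}K_j^-(n).
\]
These decreasing intersections stabilize, and $\dim E^+=\sum_{y=1}^n\pi_1(y)$.

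Almost surely, there are $2n$ consecutive layers in which all gates on the bonds $(0,1),\dots,(n-1,n)$ act as swaps. Let $i$ be the middle time of this block, let $j\ge i+n$, and take $v\in K_j^+(1)$. A letter of $U_iv$ at a site $y\in[1,n]$ is carried to site $0$ in $y$ layers, either forwards or backwards in time. It must therefore be zero, so $U_iv$ is supported in $(n,\infty)$.

For $w\in K_j^-(n)$ we get $\omega(v,w)=\omega(U_iv,U_iw)=0$. The supports of $v$ and $w$ meet only in $[1,n]$. Thus $E^+\perp E^-$, and $\dim E^++\dim E^-\le2n$. The reflection $x\mapsto n+1-x$ preserves the law of the circuit, so $\E\dim E^+\le n$. Finally, $\E\pi(y)-\E\pi_1(y)\to0$ as $y\to\infty$, by shift invariance and monotone convergence. Divide by $n$ and let $n\to\infty$.
\end{proof}

For odd $y$, let $\Theta_y$ be the event that for every $j$, some string in $Z\cap K_j^+(y)$ is nonzero on $[y,y+x_0-1]$.

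\begin{lemma}\label{lem:zero}
We have $\P(\Theta_1)=0$.
\end{lemma}

\begin{proof}
Take even $h$ and $k$, and let $n>2h$ be a multiple of $kx_0$. Put
\[
D=\bigcap_j\pr_{[1,n]}\bigl(Z\cap K_j^+(1)\bigr).
\]
Strings witnessing $\Theta_y$ for different $y\in1+2x_0\mathbb Z$ have different left endpoints, so they are linearly independent. Hence $\E\dim D\ge n\P(\Theta_1)/(2x_0)$.

Let $\tilde U$ consist of the gates of the first $h$ layers that lie inside $[1,n]$. Let $E'$ and $\pi'$ be $E^+$ and $\pi$ for the circuit formed by the later layers. They are independent of $\tilde U$.

If $v\in Z\cap K_j^+(1)$ and $j$ is large enough, then $\pr_{[1,n]}U_hv\in E'$. This string agrees with $\tilde U\pr_{[1,n]}v$ except on the first $h$ and last $h$ sites. Those sites span a space of dimension $4h$, so
\[
\dim D\le4h+\dim(\tilde UZ\cap E'),
\]
where $Z$ now refers to strings on $[1,n]$.

Counting left endpoints shows that at most $d^{\pi'(B)}$ strings of $E'$ are supported in a set $B$. Summing \eqref{eq:walls} over $E'$ therefore gives
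\[
\E\bigl[d^{\dim(\tilde UZ\cap E')}\bigm|\text{later layers}\bigr]\le\sum_{B\subset[1,n]}d^{\pi'(B)-|B|}\gamma^{(h-1)|\partial B|}.
\]
Split $[1,n]$ into consecutive blocks $\mathcal I$ of length $k$. A block without an internal wall lies inside $B$ or outside it. Any other block contributes at most $k$ to $\pi'(B)-|B|$. Thus
\[
\pi'(B)-|B|\le\sum_{\mathcal I}\bigl(\pi'(\mathcal I)-k\bigr)_++k|\partial B|.
\]
Each set of walls comes from exactly two sets $B$. Sum over $B$, take logarithms, and apply Jensen's inequality to get
\[
\frac{\P(\Theta_1)}{2x_0}\le\frac{4h+1}n+\log_d\bigl(1+d^k\gamma^{h-1}\bigr)+\E\Bigl(\frac{\pi([1,k])}k-1\Bigr)_+.
\]
Let $n\to\infty$, then $h\to\infty$, then $k\to\infty$. The last term tends to zero by the ergodic theorem and Lemma \ref{lem:half}.
\end{proof}

\begin{proposition}\label{prop:strong}
For Clifford gates with erasures, $\bar I_\infty(p_*)=0$.
\end{proposition}

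\begin{proof}
We build the half-line model from the full-line circuit. Declare $t$ an erasure time if the gate on $(0,1)$ in layer $2t$ is not in $Sp_2(\F)\times Sp_2(\F)$. This has probability
\[
1-\frac{d^2(d^2-1)^2}{d^4(d^2-1)(d^4-1)}=p_*.
\]
At the other times, absorb the factor acting on site $1$ into the preceding gate on $(1,2)$. The half-line gates remain independent and uniform, and they are independent of the erasure times.

A string of $K_T$ vanishes at sites $0$ and $1$ whenever a non-product gate acts there, so it never leaves $[1,\infty)$. That is, $K_T\subset K^+_{2T}(1)$.

Suppose $\bar I_\infty(p_*)>0$. By Lemma \ref{lem:rank}, the space $\bigcap_T\pr_{x_0}(K_T\cap\mathcal S^\perp)$ is nonzero with positive probability. Its law is invariant under $Sp(V_{x_0})$, because the first gate at $x_0$ is uniform. So it contains the $Z$-type line with positive probability. On that event $\Theta_1$ occurs, contradicting Lemma \ref{lem:zero}.
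\end{proof}

\subsection{Monotone coupling and the critical window}

We return to linear gates, and write $\theta_T(M;p)$ to show the noise rate.

\begin{lemma}[Late loss]\label{lem:late}
Let $0<\delta\le1/4$ and $M\in\{M^\ev,M^\od\}$. Then
\[
\theta_T(M;p_{4\delta})-\theta_\infty(M;p_{4\delta})\le C\delta^{-3}e^{-c\delta^3T}.
\]
\end{lemma}

\begin{proof}
Couple erasure sets $\mathcal E\subset\mathcal E'$ of rates $p_{4\delta}$ and $p_\delta$, using the same gates. Primes refer to $\mathcal E'$. Apply $U_{2t}$ to the nested spaces
\[
M+\Lambda_t\ \subset\ M+\langle e_1\rangle+\Lambda_t\ \subset\ M+\langle e_1\rangle+\Lambda'_t.
\]
By Lemma \ref{lem:rule}, the colors form a Markov chain. It has one particle of color $2$ as long as $e_1\notin M+\Lambda_t$, and none afterwards.

Forget the difference between colors $2$ and $3$, and call these particles \emph{gray}. Label them $0,1,2,\dots$ from right to left. They are created and removed only at site $1$, so this never changes the other labels. Condition on the whole trajectory with the two colors merged.

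The coins at gates containing two gray particles do not influence this trajectory, so they remain independent. The label of the color-$2$ particle starts at $0$ and changes only at such gates. If its gate contains labels $j$ and $j+1$, it receives these with probabilities $1/(1+q)$ and $q/(1+q)$. This update preserves the weights $q^j$. By induction, the conditional probability that the particle is alive with label $j$ is always at most $q^j$.

After $t$ steps, the number of gray particles is at least $\Delta=N_t'(M)-N_t(M)\ge0$. To be removed in step $t+1$, the color-$2$ particle must be at site $1$ and so carry the largest label. Therefore
\[
\theta_t(M;p_{4\delta})-\theta_{t+1}(M;p_{4\delta})\le\E q^{\Delta-1}\le d\,\E e^{-\delta\Delta/4}.
\]
By \eqref{eq:current}, $\Delta\ge N_t'-Q_0'-N_t$. H\"older's inequality, Lemma \ref{lem:tail}(b), and Corollary \ref{cor:current} give
\[
\E e^{-\delta\Delta/4}\le\bigl(\E e^{-\delta N_t'}\bigr)^{1/4}\bigl(\E e^{\delta Q_0'}\bigr)^{1/4}\bigl(\E e^{\delta N_t/2}\bigr)^{1/2}\le Ce^{-\delta(J(2\delta)-J(3\delta))t/4}.
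\]
Since $J(2\delta)-J(3\delta)\ge c\delta^2$, summing over $t\ge T$ completes the proof.
\end{proof}

\begin{lemma}[Survival at the critical point]\label{lem:lower}
For $T\ge2$, we have $\theta_T(M^\ev;p_c)\ge cT^{-1/3}(\log T)^{-2/3}$.
\end{lemma}

\begin{proof}
The left side is positive, so we may assume that $T$ is large. Let $\delta=(\log T/T)^{1/3}$ and $p'=p_{2\delta}$. Define $p''$ by $(1-p')^2=(1-p'')(1-p_c)$. Then $p''=p_s$ with $s=(4+o(1))\delta$.

\emph{Step 1: the length of the critical queue.} Take independent Bernoulli sets of times $\mathcal E'',\mathcal F_1,\mathcal F_2$ such that $\mathcal E''$ has rate $p''$ and each $\mathcal E''\cup\mathcal F_i$ has rate $p'$. The union of all three has rate $p_c$. Let $N''$ and $Q''$ refer to $\mathcal E''$, and $N^{(i)}$ to $\mathcal E''\cup\mathcal F_i$.

The critical space $\Lambda_T$ is obtained from $\Lambda_T''$ by adding at most $\sum_i(N_T^{(i)}-N_T'')$ vectors. Each added vector raises $Q_\ell$ by at most one. Hence
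\[
Q_\ell\le Q_\ell''+\sum_{i=1}^2\bigl(N_T^{(i)}-N_T''\bigr).
\]
Fix an even $\ell$. By Lemma \ref{lem:tail}(b) and Corollary \ref{cor:current}, with probability at least $1-C/T$,
\[
Q''_\ell\le\frac{\log T}\delta,\qquad N_T^{(i)}\le J(0)T+\frac{2\log T}\delta,\qquad N_T''\ge J(6\delta)T-\frac{\log T}\delta.
\]
Now $J(0)-J(6\delta)\le C\delta^2$ and $\delta^2T=\delta^{-1}\log T$. So for every even $\ell$,
\begin{equation}\label{eq:H}
\P(Q_\ell>H)\le C/T,\qquad H:=\bigl\lceil CT^{1/3}(\log T)^{2/3}\bigr\rceil.
\end{equation}

\emph{Step 2: draining the queue.} Start a queue from $H$ and drive it by $\mu_0$. After $k$ pairs of sites, its value is $H+\Sigma_k$ plus the number of stalls. Here $\Sigma$ is a nondegenerate random walk with steps in $\{-1,0,1\}$ and mean step $\alpha+\beta-1=0$. The queue is nonnegative, so the expected number of stalls in the first $H^2$ pairs is at least
\[
\E(-H-\Sigma_{H^2})_+\ge cH,
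\]
by the central limit theorem. For some $k\le H^2$, the $k$-th pair therefore has a stall with probability at least $c/H$.

Start this queue at site $\ell=2k$, and couple its driving configuration above $\eta_T$. On $\{Q_\ell\le H\}$, its stall at site $1$ forces a stall of the true queue. By Lemma \ref{lem:queue} and \eqref{eq:H}, $\theta_T(M^\ev;p_c)\ge c/H-C/T$.
\end{proof}

\subsection{Main theorems}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For fixed gates, the state in the depolarizing variant is the average over erasure times of the state with erasures. The marginal on $R$ is fixed and conditional entropy is concave, so this averaging can only lower the information. Thus Proposition \ref{prop:weak} gives (i) for both kinds of noise. Likewise, Proposition \ref{prop:strong} and the monotonicity in Lemma \ref{lem:rank} give (ii) for both. For (iii), take $p_c=\sup\{p:\bar I_\infty(p)>0\}$ and use monotonicity with (i) and (ii).
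\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Formula \eqref{eq:order} is immediate at $p=0$. For $0<p<p_c$ it follows from \eqref{eq:split} and Theorem \ref{thm:formula}. Its right side is of order $p_c-p$, so monotonicity gives $\bar I_\infty(p)=0$ for $p\ge p_c$. This proves (i).

For $p\le p_c$ we have $\bar I_T(p)\ge\max(\bar I_\infty(p),\bar I_T(p_c))$. Together with Lemma \ref{lem:lower}, this is the lower bound in (ii).

For the upper bound, we may assume $p>0$. Write $p=p_s$ and set $\delta=\max\bigl(s/4,\ C_1(\log T/T)^{1/3}\bigr)$, with $C_1$ large. If $\delta>1/4$, the bound $I_T\le2$ suffices. Otherwise, monotonicity and Lemma \ref{lem:late} give
\[
\bar I_T(p)\le\bar I_T(p_{4\delta})\le\bar I_\infty(p_{4\delta})+C\delta^{-3}e^{-c\delta^3T}\le C\delta+C/T.
\]
Since $s$ is of order $p_c-p$ in this range, the proof is complete.
\end{proof}

\end{document}
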